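\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lto}{\longrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Braid Monodromy for Chains of Lagrangian Spheres]{Braid Monodromy for Chains of Lagrangian Spheres in Closed Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

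\begin{abstract}
We prove that the Dehn twists in a chain of $n\ge 4$ even-dimensional Lagrangian spheres in a closed monotone symplectic manifold generate a group that maps onto the mapping class group of the 2-sphere with $n+1$ marked points, unless the Floer algebra of the spheres is semisimple. This follows from a lower bound for Floer cohomology by intersection numbers of arcs. The bound is attained in even-dimensional intersections of two quadrics, and the symplectic monodromy of these varieties is injective. In complex dimension two the last statement is due to Seidel.
\end{abstract}

\maketitle

\section{Introduction}

The Dehn twists in a chain of $n$ Lagrangian spheres satisfy the relations of the braid group $B_{n+1}$ \cite{Se1}. Khovanov and Seidel proved that in the Milnor fibre of the $A_n$ singularity they satisfy no others \cite{KS}. By the formality theorem of Seidel and Thomas \cite{ST}, this persists for spheres of dimension at least two whenever the Fukaya category is $\ZZ$-graded. A Fano manifold has no such grading, and there new relations do appear. Seidel found chains of four spheres whose twists generate a finite group in the del Pezzo surface of degree five, and the mapping class group of the five-pointed sphere in the del Pezzo surface of degree four \cite{Se2} (see also \cite{Ev}).

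One is led to ask which relations can occur in a closed manifold. This is part of the problem of deciding when the monodromy of a family of projective varieties is symplectically faithful (cf.~\cite{Do}). Smith obtained faithfulness results for odd-dimensional intersections of two quadrics \cite{Sm}. Tonkonog showed that Dehn twists have infinite order in many even-dimensional hypersurfaces \cite{To}. Daemi and Scaduto proved faithfulness for moduli spaces of parabolic bundles. In the quartic del Pezzo surface they also found the minimal intersection number of two Lagrangian spheres whose associated curves do not fill \cite{DS}. For general manifolds without a grading, the closest result known to us is Keating's theorem on two twists in an exact manifold \cite{Ke}.

This article determines the possible relations for even-dimensional spheres in a closed monotone manifold whose Floer algebra is not semisimple: every relation holds in the mapping class group of the marked 2-sphere. This settles the faithfulness problem for all even-dimensional intersections of two quadrics.

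The difficulty is that the Floer algebra of the chain has higher products about which one knows nothing. Smith computed the relevant products in his examples. We compute none. We show that they are always encoded by a power series $W(x,y)$, and that Floer cohomology is smallest when $W$ contains $x^{n+1}$ and $y^{n+1}$. For such $W$, every sphere in the braid group orbit corresponds to an explicit object supported on the curve $xy=0$.

The passage from higher products to a power series follows Seidel \cite{Se4} and Efimov \cite{Ef}. The objects attached to arcs are modelled on the string complexes of Burban and Drozd \cite{BD} and the curved complexes of Zibrowius \cite{Zi}. For the geometric meaning of the nodal curve see \cite{LP, LS}.

The paper is arranged as follows. The remainder of this section fixes notation and states the results. Section 2 attaches spherical objects to arcs. Section 3 computes these objects in a category of matrix factorizations; the central step is Theorem \ref{ident}. Section 4 proves the lower bound, and Section 5 applies it to intersections of two quadrics. The construction of the power series is postponed to Section 6.

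\subsection{Chains and arcs}

Fix $n\ge4$ and set $m=n+1$. Place marked points $p_j$, $j\in\ZZ/m$, in eastward order on the equator of $S^2$. Let $b_j$ be the edge of the equator from $p_{j-1}$ to $p_j$. Let $D\subset S^2$ be the complement of a small open disc about the midpoint of $b_0$. The mapping class groups of $D$ and $S^2$, permuting the marked points, are denoted by $B_m$ and $\Mod_m$.

An \emph{arc} is an embedded path that joins two distinct marked points and avoids the others. Let $t_c$ be the half twist about an arc $c$. We fix its direction by the following rule.
\begin{equation}\label{rule}
\parbox{0.82\textwidth}{If $a$ and $c$ meet only in one common endpoint $p$, then $t_c(a)$ follows first $c$ and then $a$, and passes with $p$ on its right.}
\end{equation}
The group $B_m$ is generated by $\sigma_i=t_{b_i}$ for $1\le i\le n$. The kernel $K_m$ of the surjection $B_m\to\Mod_m$ is normally generated by the two pure braids
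\begin{equation}\label{rels}
(\sigma_1\cdots\sigma_n)^m \qquad\text{and}\qquad \kappa=\sigma_1\sigma_2\cdots\sigma_n\,\sigma_n\cdots\sigma_2\sigma_1
\end{equation}
(see \cite[Theorem 4.5]{Bi}). For arcs $a$ and $a'$, set
$$I(a,a')=\min\bigl(2\cdot\#\{\text{interior intersections}\}+\#\{\text{common endpoints}\}\bigr),$$
where the minimum is over transverse representatives of their isotopy classes \emph{in the marked sphere}.

Let $(M,\omega)$ be a closed monotone symplectic manifold of dimension $2d$, with $d$ even. An \emph{$A_n$-chain} in $M$ is a sequence of parametrized Lagrangian spheres $C_1,\dots,C_n$ in which consecutive spheres meet transversely in one point and the others are disjoint. Sending $\sigma_i$ to the Dehn twist in $C_i$ gives a homomorphism
$$\tau:B_m\lto\pi_0\Symp(M).$$
For an arc $a=\beta(b_1)$ in $D$, put $L(a)=\tau(\beta)(C_1)$. Up to Hamiltonian isotopy this sphere depends only on $a$ (cf.~Lemma \ref{arcs}).

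Floer cohomology is taken over $\CC$ and is $\ZZ/2$-graded. Since $d$ is even, $HF^*(C_1,C_1)$ is two-dimensional and even. As an algebra it is therefore $\CC\times\CC$ or $\CC[\epsilon]/(\epsilon^2)$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $C_1,\dots,C_n$, $n\ge4$, be an $A_n$-chain of even-dimensional Lagrangian spheres in a closed monotone symplectic manifold $M$. Suppose that $HF^*(C_1,C_1)$ is not semisimple. Then
$$\dim HF^*(L(a),L(a'))\ \ge\ I(a,a')$$
for all arcs $a,a'$ in $D$. Consequently $\ker\tau\subset K_m$, and the group generated by the Dehn twists maps onto $\Mod_m$.
\end{theorem}

\noindent{\it Remark.} The del Pezzo surface of degree five shows that the hypothesis on the Floer algebra is needed. It holds for every chain in an even-dimensional Fano complete intersection (Lemma \ref{nilp}).

\medskip

Now let $m$ be odd, and let $X\subset\CC\PP^{m-1}$ be a smooth intersection of two quadrics, with the Fubini--Study form. Its complex dimension $d=m-3$ is even. Let $\Gamma$ be the orbifold fundamental group of the moduli space of such varieties.

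\begin{theorem}\label{quadrics}
For every even $d\ge2$ the following hold.
\begin{enumerate}
\item[(i)] The monodromy homomorphism $\Gamma\to\pi_0\Symp(X)$ is injective.
\item[(ii)] $X$ contains an $A_{d+2}$-chain with $\ker\tau=K_m$.
\item[(iii)] For this chain, $I(a,a')$ equals both $\dim HF^*(L(a),L(a'))$ and the least number of intersection points of transverse spheres Hamiltonian isotopic to $L(a)$ and $L(a')$.
\end{enumerate}
\end{theorem}

Thus both conclusions of Theorem \ref{main} are optimal for every even $n\ge4$. Theorem \ref{main} also gives a lower bound for topological entropy (Corollary \ref{entropy}).

Several questions remain. For odd-dimensional spheres the Floer algebra of a chain has deformations that are not described by a power series, and our argument does not apply. We do not know whether Theorem \ref{main} is optimal for odd $n$, or whether the homomorphism in Theorem \ref{quadrics}(i) is onto when $d\ge4$.

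\section{Spherical Objects}

In this section we attach an object to each arc in $D$, and we complete a chain to a cycle. Throughout, $\cC$ is a triangulated $\ZZ/2$-graded $A_\infty$-category over $\CC$ whose cohomological morphism spaces $\Hom^*$ are finite-dimensional. We write $A\sim B$ if $A$ is isomorphic to $B$ or to $B[1]$.

\subsection{Twists and arcs}

\begin{defn}
An object $C$ is \emph{spherical} if $\Hom^*(C,C)=\CC[\epsilon]/(\epsilon^2)$ with $\epsilon$ even, and for every object $Y$ the coefficient of $\epsilon$ in the composition
$$\Hom^*(Y,C)\times\Hom^*(C,Y)\lto\Hom^*(C,C)$$
is a perfect pairing. Spherical objects $C_1,\dots,C_n$ form a \emph{chain} if $\Hom^*(C_i,C_j)$ has dimension one for $|i-j|=1$ and is zero for $|i-j|>1$.
\end{defn}

The twist $T_CY$ is the cone of the evaluation map $\Hom^*(C,Y)\otimes C\to Y$. We use the following facts from \cite{ST} and \cite[Section 5]{Se3}, whose proofs do not need a $\ZZ$-grading. For spherical $C$, the functor $T_C$ is an autoequivalence and $T_CC\sim C$. For any autoequivalence $\Phi$ we have $\Phi T_CY\cong T_{\Phi C}\Phi Y$. If $C,C'$ are spherical and $\dim\Hom^*(C,C')=1$, then $T_CT_{C'}C\sim C'$. Hence a chain defines an action of $B_m$ on the isomorphism classes of objects, in which $\sigma_i$ acts by $T_{C_i}$.

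\begin{lem}\label{arcs}
Given a chain, the formula $L(\beta b_1)=\beta\cdot C_1$ assigns a spherical object, up to shift, to each isotopy class of arcs in $D$. It has the following properties.
\begin{enumerate}
\item[(i)] $L(b_i)\sim C_i$ and $T_{L(c)}L(a)\sim L(t_ca)$.
\item[(ii)] $\Hom^*(L(a),L(c))$ is zero if $a$ and $c$ are disjoint. It is one-dimensional if they meet only in one common endpoint.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $b_1$ is generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and $\sigma_3,\dots,\sigma_n$ (see \cite{FRZ}). By the facts above, each of these fixes $C_1$ up to shift. So $L$ is well defined, and (i) follows from the same facts. A pair as in (ii) is the image of $(b_1,b_3)$ or $(b_1,b_2)$ under a braid.
\end{proof}

\subsection{Closing the chain}

Let $V$ be a vector space with odd basis $\xi,\eta$, and let $\Lambda$ be its exterior algebra. Give $\Lambda$ a $\ZZ/m$-grading with $\deg\xi=1$ and $\deg\eta=-1$. Let $\cZ$ be the category with object set $\ZZ/m$ in which $\Hom^*(i,j)$ is the part of $\Lambda$ of degree $j-i$.

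We call $\cC$ \emph{Calabi--Yau} if there are even functionals $\tr:\Hom^*(Y,Y)\to\CC$ such that $\tr(fg)=(-1)^{|f||g|}\tr(gf)$ and the pairings $(f,g)\mapsto\tr(fg)$ are perfect.

\begin{lem}\label{close}
Suppose $\cC$ is Calabi--Yau and $C_1,\dots,C_n$ is a chain. Put $C_0=T_{C_n}\cdots T_{C_2}C_1$. After suitable shifts, the cohomological category on the objects $C_j$, $j\in\ZZ/m$, is isomorphic to $\cZ$.
\end{lem}

\begin{proof}
By (\ref{rule}), $\sigma_n\cdots\sigma_2(b_1)$ is the arc from $p_0$ to $p_n$ in the southern hemisphere. By Lemma \ref{arcs}, for $i\ne j$ the space $\Hom^*(C_i,C_j)$ is therefore one-dimensional if $j-i=\pm1$ in $\ZZ/m$, and zero otherwise.

Choose shifts so that $\Hom^*(C_i,C_{i+1})$ is odd for $1\le i\le n$. The Euler form then satisfies $\chi(C_i,C_i)=2$ and $\chi(C_i,C_{i+1})=\chi(C_{i+1},C_i)=-1$ for these $i$. In the Grothendieck group, $[C_0]=\pm([C_1]+\dots+[C_n])$. The sign is negative because $\chi(C_n,C_0)=-1$. Hence $\chi(C_0,C_1)=-1$, and the remaining morphisms are odd too.

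Normalize the nilpotent endomorphism $\epsilon_j$ of $C_j$ by $\tr\epsilon_j=1$. Choose $\xi_j:C_j\to C_{j+1}$ and $\eta_j:C_{j+1}\to C_j$ with $\tr(\eta_j\xi_j)=1$. A nilpotent endomorphism acts as zero on a one-dimensional space, so $\eta_j\xi_j$ and $\xi_j\eta_j$ are annihilated by $\epsilon_j$ and $\epsilon_{j+1}$ respectively. It follows that $\eta_j\xi_j=\epsilon_j$ and $\xi_j\eta_j=-\epsilon_{j+1}$. These are the relations of $\cZ$.
\end{proof}

\section{Matrix Factorizations}

This section computes the objects $L(a)$ in a category of matrix factorizations. We write down an object $N(a)$ whose morphisms to the chain can be read off from the arc $a$. We then show by induction that $N(a)\sim L(a)$.

\subsection{Curved modules}\label{curved}

Let $R=\CC[[x,y]]$, with maximal ideal $\mm$. Grade it by $\ZZ/m$, with $\deg x=1$ and $\deg y=-1$. All modules are finitely generated and $\ZZ/m$-graded, and all maps preserve this degree. Let $W\in\mm^2$ have degree zero.

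A \emph{curved module} is a module $N$ with an additional $\ZZ/2$-grading and an odd endomorphism $\delta$ such that $\delta^2=W$. The free curved modules are the matrix factorizations. They form a dg category $\MF(W)$. Its homotopy category is equivalent to the quotient of the homotopy category of all curved modules by the total modules of short exact sequences. Morphisms out of a matrix factorization are unchanged in this quotient (see \cite{EP} and \cite[Section 3]{BFK}). Thus every curved module defines an object of $\MF(W)$, and short exact sequences give exact triangles. If $\delta$ maps the part of $N$ of one parity isomorphically onto the other part, then $N$ is contractible.

Let $P_j$ be the free module with one generator in degree $j$. Let $k_j=P_j/\mm P_j$, regarded as a curved module with $\delta=0$. The next lemma is standard; see \cite[Section 4]{Dy} and \cite{Se4, Ef}. The construction is recalled in subsection \ref{minimal}.

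\begin{lem}\label{model}
The full subcategory of $\MF(W)$ on the objects $k_j$ has a strictly unital minimal $A_\infty$-model $\cB_W$ on the morphism spaces of $\cZ$. Its structure constants are polynomials in the coefficients of $W$. If $W\in\mm^3$, its cohomological category is $\cZ$. If $W$ contains the monomial $xy$, then $\Hom^*(k_j,k_j)\cong\CC\times\CC$.
\end{lem}

For $W\in\mm^3$ we work in the triangulated category generated by the $k_j$. The duality condition for spherical objects holds on these generators, and so on all objects. Hence $k_1,\dots,k_n$ is a chain, and Lemma \ref{arcs} provides objects $L(a)$.

For the rest of Section 3 we assume that
\begin{equation}\label{generic}
W=x^m+y^m+xy\,W_1,\qquad W_1\in\mm.
\end{equation}

\subsection{The module of an arc}

By a \emph{position} we mean one of the $m$ marked points or one of the $m$ open edges of the equator. These $2m$ positions are cyclically ordered. Let $a$ be an arc in $S^2$ transverse to the equator. Its \emph{nodes} are its two endpoints and its \emph{crossings} with the equator. The nodes divide $a$ into \emph{chords}, which lie alternately in the two hemispheres.

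\begin{defn}
The arc $a$ is \emph{admissible} if the two ends of each chord have different positions. It is \emph{taut} if, in addition, no chord joins a marked point to one of the two edges next to it.
\end{defn}

Every arc is isotopic in $S^2$ to a taut one, by removal of innermost bigons and half-bigons with the equator.

\begin{lem}\label{comb}
Let $a$ be taut.
\begin{enumerate}
\item[(i)] No three consecutive crossings of $a$ lie on edges $b,b',b$, where $b$ and $b'$ share an endpoint.
\item[(ii)] If $a$ has a crossing, then at least two marked points are endpoints of crossed edges but not endpoints of $a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $p$ be the shared endpoint. Orient $a$ so that the third crossing is nearer to $p$ than the first. The chord leaving the third crossing starts in the region about $p$ cut off by the chord from the first crossing to the second. By tautness it ends on $b'$, nearer to $p$ than the second crossing. This gives a new triple of the same kind. The process never ends, which is impossible.

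(ii) The claim is clear if the crossed edges have at least four endpoints in all. If only one edge is crossed, there is only one crossing, and by tautness neither endpoint of that edge is an endpoint of $a$. In the remaining case the crossed edges are $b_j$ and $b_{j+1}$, and by (i) there are exactly two crossings. Suppose both endpoints of $a$ lie in $\{p_{j-1},p_j,p_{j+1}\}$. Tautness then forces the nodes to have positions $p_{j+1},b_j,b_{j+1},p_{j-1}$, in this order or its reverse. The first and last chords lie in one hemisphere and intersect, a contradiction.
\end{proof}

Put $E_j=P_j/xyP_j$, $X_j=P_j/yP_j$ and $Y_j=P_j/xP_j$. There are exact sequences
\begin{equation}\label{ses}
0\to X_{j+1}\xrightarrow{\,x\,}E_j\to Y_j\to0,\qquad
0\to Y_{j-1}\xrightarrow{\,y\,}E_j\to X_j\to0.
\end{equation}
Their maps form two cycles of length $2m$:
\begin{align*}
\text{north:}\quad&\cdots\to X_{j+1}\xrightarrow{\,x\,}E_j\to X_j\xrightarrow{\,x\,}E_{j-1}\to\cdots,\\
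\text{south:}\quad&\cdots\to Y_{j-1}\xrightarrow{\,y\,}E_j\to Y_j\xrightarrow{\,y\,}E_{j+1}\to\cdots.
\end{align*}
We place $E_j$ at the position $b_j$, and both $X_{j+1}$ and $Y_j$ at the position $p_j$. The northern cycle then runs westward and the southern cycle eastward. Going once around gives multiplication by $x^m$ and $y^m$ respectively.

Let $a$ be admissible. To a crossing on $b_j$ assign the module $E_j$. To an endpoint at $p_j$ assign $X_{j+1}$ if its chord is northern, and $Y_j$ if its chord is southern. Let $N(a)$ be the direct sum of these modules, with parities alternating along $a$. The two ends of a chord divide the cycle of its hemisphere into two paths. These give one map in each direction between the modules at the ends. Let $\delta$ be the sum of these maps over all chords.

A northern map into $E_j$ has image in $xE_j$, and a southern map out of $E_j$ vanishes on $xE_j$. The same holds with the hemispheres exchanged and $y$ in place of $x$. Hence $\delta^2=x^m+y^m$. Since $xy$ annihilates $N(a)$, this equals $W$, and $N(a)$ is a curved module.

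\begin{prop}\label{count}
If $a$ is taut, then
$$\dim\Hom^*(N(a),k_j)=2\cdot\#\{\text{crossings on }b_j\}+\#\{\text{endpoints of $a$ in }\partial b_j\}.$$
\end{prop}

\begin{proof}
Resolve the summands $E_j$, $X_{j+1}$ and $Y_j$ by
$$P_j\xrightarrow{\,xy\,}P_j,\qquad P_j\xrightarrow{\,y\,}P_{j+1},\qquad P_{j+1}\xrightarrow{\,x\,}P_j$$
respectively. The sum is a free resolution $\partial:F_1\to F_0$ of $N(a)$. Each step of a cycle lifts to these resolutions. In the northern cycle, an inclusion lifts to $x$ on $F_0$ and $1$ on $F_1$, and a projection lifts to $1$ on $F_0$ and $x$ on $F_1$. The same holds in the southern cycle with $y$. Composing these lifts gives lifts $\delta_0,\delta_1$ of $\delta$.

Define $h:F_0\to F_1$ by $\partial h=W-\delta_0^2$. Since $\partial$ is injective,
$$F=F_0\oplus F_1[1],\qquad \delta_F=\begin{pmatrix}\delta_0&\partial\\ h&-\delta_1\end{pmatrix}$$
is a matrix factorization. It maps onto $N(a)$ with contractible kernel. The number of its generators in degree $j$ is the number in the statement. So it suffices to show that every entry of $\delta_F$ lies in $\mm$.

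This is clear for $\partial$. By tautness every path occurring in $\delta$ has at least two steps, so it also holds for $\delta_0$ and $\delta_1$. The diagonal entries of $h$ are $W_1$, $y^{m-1}+xW_1$ and $x^{m-1}+yW_1$, which lie in $\mm$.

An off-diagonal entry of $\delta_0^2$ comes from three consecutive nodes $\nu,\nu',\nu''$. It has the form $x^ry^s$ with $r,s\ge1$. If the target $\nu''$ is an endpoint, we divide by just one of $x,y$ to obtain the entry of $h$, and the result lies in $\mm$. If $\nu''$ is a crossing, we divide by $xy$, and the result is a unit only when $r=s=1$. A path from an endpoint to a crossing has at least three steps and contributes an exponent of at least two. So $r=s=1$ requires three crossings joined by two paths of two steps each. The two cycles run in opposite directions, so these crossings lie on edges $b,b',b$ with a common endpoint. Lemma \ref{comb}(i) excludes this.
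\end{proof}

\subsection{Cutting arcs}

\begin{lem}\label{tighten}
Suppose $a$ is admissible and its first chord joins the endpoint $p$ to an edge next to $p$. Let $\tilde a$ be obtained by deleting this chord and moving the start of the next chord to $p$. Then $N(a)\sim N(\tilde a)$.
\end{lem}

\begin{proof}
By symmetry, assume that $p=p_j$ and that the chord is northern. If the edge is $b_j$, then $X_{j+1}\oplus xE_j$ is a contractible curved submodule of $N(a)$. By (\ref{ses}) the quotient is $N(\tilde a)$. If the edge is $b_{j+1}$, then $yE_{j+1}\cong Y_j$ and the modules at the later nodes form a curved submodule isomorphic to $N(\tilde a)$. The quotient $X_{j+1}\oplus E_{j+1}/yE_{j+1}$ is contractible.
\end{proof}

\begin{lem}\label{cut}
Let $a$ be taut, and let $p$ be an endpoint of a crossed edge but not of $a$. Then there are taut arcs $a',a''$ with the following properties.
\begin{enumerate}
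\item[(i)] Each joins $p$ to an endpoint of $a$ and has fewer crossings than $a$.
\item[(ii)] Up to isotopy they meet only at $p$, and $a=t_{a''}(a')$.
\item[(iii)] Up to shifts, there is an exact triangle $N(a')\to N(a)\to N(a'')\to$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b_j$ be a crossed edge ending at $p$. Cut $a$ at its crossing on $b_j$ nearest to $p$, and slide both new ends along $b_j$ to $p$. This gives two admissible arcs meeting only at $p$. Call them northern and southern according to their chords at $p$.

If $p=p_j$, apply the first sequence of (\ref{ses}) to the module at the chosen crossing. It exhibits the module of the northern arc as a curved submodule of $N(a)$, with quotient the module of the southern arc. If $p=p_{j-1}$, the second sequence gives the same conclusion with the two arcs exchanged.

Let $a'$ be the arc of the submodule and $a''$ the arc of the quotient. In the first case, $a$ passes from $a''$ to $a'$ heading north, with $p$ to the east. In the second it heads south, with $p$ to the west. In both cases $p$ is on its right, so $a=t_{a''}(a')$ by (\ref{rule}). Only the chords at $p$ can violate tautness. Repeated use of Lemma \ref{tighten} corrects this without changing the isotopy classes.
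\end{proof}

\subsection{Identifying the objects}

We use the following observation twice. Suppose that $a'$ and $a''$ meet only in one common endpoint, and that there is an exact triangle $L(a')\to N\to L(a'')\to$, up to shifts. Since $\Hom^*(L(a''),L(a'))$ is one-dimensional,
\begin{equation}\label{dich}
\text{either the triangle splits, or } N\sim T_{L(a'')}L(a')\sim L(t_{a''}a').
\end{equation}

\begin{lem}\label{chords}
\begin{enumerate}
\item[(i)] If $a\subset D$ consists of one chord, then $N(a)\sim L(a)$.
\item[(ii)] For every arc $a$ in $D$, the object $L(a)$ depends up to shift only on the isotopy class of $a$ in $S^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a_{ij}$ be the northern chord from $p_i$ to $p_j$, where $0\le i<j\le n$. The module $N(a_{ij})$ maps onto $X_{i+1}/x^{j-i}X_{i+1}$, taken with zero differential, and the kernel is contractible. For $j=i+1$ this quotient is $k_j$, as required. For $i<l<j$, the submodule generated by $x^{l-i}$ gives a triangle
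$$N(a_{lj})\to N(a_{ij})\to N(a_{il})\to.$$
It does not split, because $\sum_r\dim\Hom^*(\,\cdot\,,k_r)=4$ for all three terms by Proposition \ref{count}. Since $a_{ij}=t_{a_{il}}(a_{lj})$, the claim follows from (\ref{dich}) by induction on $j-i$. For southern chords use $Y_j/y^{j-i}Y_j$. Now the western part is the submodule and the eastern part the quotient, which again agrees with (\ref{rule}).

(ii) The braids $\beta$ with $L(\beta a)\sim L(a)$ for all $a$ form a normal subgroup. A braid belongs to it as soon as it fixes $k_1,\dots,k_n$ up to shift, since its action then commutes with every twist $T_{k_i}$. We check this for the two braids in (\ref{rels}).

The first fixes every $b_i$, and $\kappa$ fixes $b_2,\dots,b_n$. The arcs $\sigma_n\cdots\sigma_2(b_1)$ and $\sigma_n^{-1}\cdots\sigma_2^{-1}(b_1)$ are the two chords from $p_0$ to $p_n$. These points are the ends of $b_0$. So the modules of both chords map onto $k_0$ with contractible kernel. By (i), $\sigma_2\cdots\sigma_n\sigma_n\cdots\sigma_2$ fixes $k_1$ up to shift, and therefore so does $\kappa$.

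Thus $K_m$ fixes every $L(a)$. The stabilizer of an arc in $B_m$ maps onto its stabilizer in $\Mod_m$. So arcs in $D$ that are isotopic in $S^2$ differ by an element of $K_m$.
\end{proof}

We may therefore speak of $L(a)$ for arcs in $S^2$, and (\ref{dich}) remains valid for them.

\begin{thm}\label{ident}
If $W$ has the form (\ref{generic}), then $L(a)\sim N(a)$ for every taut arc $a$. In particular $\dim\Hom^*(L(a),k_1)\ge I(a,b_1)$ for every arc $a$.
\end{thm}

\begin{proof}
We induct on the number of crossings, starting from Lemma \ref{chords}(i). Suppose $a$ has a crossing, and let $p,q$ be two marked points as in Lemma \ref{comb}(ii). Lemma \ref{cut} gives arcs $a_p',a_p''$ and $a_q',a_q''$ to which the inductive hypothesis applies. It also gives two triangles with middle term $N(a)$. By (\ref{dich}) we are done unless both split. In that case
$$N(a_p')\oplus N(a_p'')\cong N(a_q')\oplus N(a_q''),$$
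up to shifts of the summands. All four summands are spherical, so their endomorphism rings are local. By the Krull--Schmidt theorem, $N(a_p')\sim N(c)$ for some $c\in\{a_q',a_q''\}$.

By Proposition \ref{count}, every $\partial b_j$ then contains as many endpoints of $a_p'$ as of $c$, modulo two. Hence the two sets of endpoints are equal or complementary. They are not complementary, because $m\ge5$. They are not equal, because $p$ is not an endpoint of $c$. This contradiction completes the induction. The inequality follows from Proposition \ref{count}, applied to a taut representative of $a$.
\end{proof}

\section{The Lower Bound}

We now deform an arbitrary chain to one of the kind treated in Section 3, and we apply the result to the Fukaya category.

\subsection{Deforming the potential}

\begin{thm}\label{alg}
For every chain of $n\ge4$ spherical objects in a Calabi--Yau category $\cC$, and all arcs $a,a'$ in $D$,
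$$\dim\Hom^*(L(a),L(a'))\ge I(a,a').$$
\end{thm}

\begin{proof}
Both sides are invariant under $B_m$, so assume $a'=b_1$. By Proposition \ref{potential}, the full subcategory on $C_0,\dots,C_n$ is quasi-isomorphic to $\cB_W$ for some $W\in\mm^3$. Twists commute with quasi-equivalences. So we may compute with twisted complexes over $\cB_W$.

Put $W_s=W+s(x^m+y^m)$ for $s\in\CC$. Fix a word in the $\sigma_i^{\pm1}$ that takes $b_1$ to $a$. Apply the corresponding twists to $k_1$ over $\cB_{W_s}$, using the cochain level formulas
$$\operatorname{Cone}\bigl(\hom(k_i,Y)\otimes k_i\to Y\bigr),\qquad
\operatorname{Cone}\bigl(Y\to\hom(Y,k_i)^\vee\otimes k_i\bigr)[-1]$$
for $T_{k_i}Y$ and $T_{k_i}^{-1}Y$. Call the resulting twisted complex $L_s$. By Lemma \ref{model}, $\hom(L_s,k_1)$ is a fixed finite-dimensional space whose differential depends polynomially on $s$. Hence
$$\dim\Hom^*(L_0,k_1)\ge\dim\Hom^*(L_s,k_1)$$
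for all but finitely many $s$.

Choose such an $s$ for which the coefficients of $x^m$ and $y^m$ in $W_s$ are nonzero. Then $W_s=x^mu(x^m)+y^mv(y^m)+xyW_1$, with $u,v$ units and $W_1\in\mm$. In the coordinates $xu^{1/m}$ and $yv^{1/m}$, which have the same degrees as $x$ and $y$, this has the form (\ref{generic}). Theorem \ref{ident} gives $\dim\Hom^*(L_s,k_1)\ge I(a,b_1)$.
\end{proof}

\subsection{The Fukaya category}

The spheres of an $A_n$-chain are carried to one another by products of Dehn twists, up to Hamiltonian isotopy. So they have isomorphic Floer algebras and the same count of Maslov index two discs. Let $\cC$ be the category of twisted complexes over the corresponding summand of the monotone Fukaya category of $M$ \cite[Section 2]{Sh}. We use two standard facts.
\begin{itemize}
\item The Fukaya category has a weak proper Calabi--Yau structure of dimension $d$ \cite[Section 2.8]{Sh}. Since $d$ is even, $\cC$ is Calabi--Yau in the sense of Section 2.
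\item The image of a Lagrangian sphere $L$ under the Dehn twist in $C$ is isomorphic in $\cC$ to $T_CL$. This is Seidel's exact triangle \cite[Corollary 17.17]{Se3}; for the monotone case see \cite{WW} and \cite[Section 3]{Sm}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $HF^*(C_i,C_i)\cong\CC[\epsilon]/(\epsilon^2)$. So the $C_i$ form a chain of spherical objects in $\cC$, and the spheres $L(a)$ represent the objects of Lemma \ref{arcs}. The inequality is Theorem \ref{alg}.

Let $\beta\in\ker\tau$. Spheres are simply connected, so $L(\beta b_i)$ is Hamiltonian isotopic to $C_i$. Join the $m-2$ marked points not on $b_i$ by an embedded path in $D$ disjoint from $b_i$. For each arc $c$ of this path,
$$I(\beta b_i,c)\le\dim HF^*(C_i,L(c))=0.$$
Passing to geodesic representatives, we can therefore isotope $\beta b_i$ in $S^2$ off the whole path. The complement of the path is a disc with two marked points, so $\beta b_i$ is isotopic to $b_i$ in $S^2$. A mapping class of the sphere that fixes $b_1,\dots,b_n$ is trivial. Hence $\beta\in K_m$.
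\end{proof}

\begin{cor}\label{entropy}
In the situation of Theorem \ref{main}, suppose the image of $\beta$ in $\Mod_m$ is pseudo-Anosov with dilatation $\lambda$. Then every smooth symplectomorphism $f$ in the class $\tau(\beta)$ has topological entropy at least $\log\lambda$.
\end{cor}

\begin{proof}
The boundary curves of regular neighborhoods of two arcs $a,a'$ have geometric intersection number at most $2I(a,a')$. So Theorem \ref{main} gives $\dim HF^*(f^kC_1,C_1)\ge c\lambda^k$ for some $c>0$ and all large $k$. Choose Hamiltonian isotopic copies of $C_1$, parametrized by a closed ball $B$, such that the resulting map $B\times C_1\to M$ is a submersion. Almost every copy is transverse to $f^kC_1$ and meets it in at least $c\lambda^k$ points. By the Crofton inequality, as in \cite{CGG}, the volume of $f^kC_1$ is at least $c'\lambda^k$. Yomdin's theorem \cite{Yo} bounds this growth rate by the entropy.
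\end{proof}

\section{Intersections of Two Quadrics}

This section verifies the hypotheses of Theorem \ref{main} for an intersection of two quadrics and proves Theorem \ref{quadrics}.

\subsection{The Floer algebra}

The following is well known (cf.~\cite{Be2, BM}).

\begin{lem}\label{nilp}
Let $C$ belong to an $A_n$-chain in a smooth Fano complete intersection of even complex dimension. Then $HF^*(C,C)$ is not semisimple.
\end{lem}

\begin{proof}
The Poincar\'e duals of the spheres in the chain are independent elements of the primitive middle cohomology $H$. So the variety is not a quadric or a projective space. The Zariski closure of the monodromy group on $H$ is then the full orthogonal group, or a Weyl group of type $E_6$ or $D_l$ with $l\ge5$ (see \cite[Section 4.4]{De} and \cite{Be1, Re}). None of these groups has an invariant cubic form, and each has only one invariant quadratic form up to scale. The monodromy is trivial on the orthogonal complement of $H$.

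It follows that the quantum product satisfies $\alpha*\alpha'=\langle\alpha,\alpha'\rangle\,u$ for $\alpha,\alpha'\in H$, with a fixed class $u$. Let $\alpha$ be dual to $C$. Choose $\alpha'\perp\alpha$ with $\langle\alpha',\alpha'\rangle=1$. Then $u*\alpha=\alpha'*(\alpha'*\alpha)=0$, so $\alpha*\alpha*\alpha=0$.

The closed-open map from quantum cohomology to $HF^*(C,C)$ is a ring homomorphism. It is given by restriction to $C$ plus terms of lower degree \cite{BC}. The restriction of $\alpha$ is $\pm2$ times the top class of $C$. So the image of $\alpha$ is nonzero and nilpotent.
\end{proof}

\subsection{A chain of vanishing cycles}

We use a family containing the pencil with a single Jordan block. For $c=(c_2,\dots,c_m)$, let $X_c\subset\CC\PP^{m-1}$ be the zero set of
$$Q=\sum_{i+j=m-1}u_iu_j,\qquad Q_c=\sum_{i+j=m}u_iu_j+2u_0\sum_{k=2}^mc_ku_{m-k},$$
where $0\le i,j\le m-1$. Let $f_c(w)$ be the monic multiple of $\det(Q_c-wQ)$.

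\begin{lem}\label{family}
The map $c\mapsto f_c$ is an isomorphism onto the space of monic polynomials of degree $m$ with no term in $w^{m-1}$. All singular points of $X_c$ lie in the chart $u_0\ne0$. In this chart $X_c$ is given by an equation $q_w(v)=f_c(w)$, where $q_w$ is a family of nondegenerate quadratic forms in $m-3$ variables.
\end{lem}

\begin{proof}
Since $Q$ is nondegenerate, a singular point lies in the kernel of some $Q_c-wQ$. Differentiating with respect to $u_{m-k}$ gives $u_k=wu_{k-1}-c_ku_0$ for $1\le k\le m-1$, where $c_1=0$. Hence $u_0\ne0$.

Set $u_0=1$ and $w=u_1$. The equation $Q=0$ determines $u_{m-1}$. The remaining equation is $Q_c-wQ=0$, which does not involve $u_{m-1}$. As a function of $u_2,\dots,u_{m-2}$ it has quadratic part
$$q_w=\sum_{i+j=m}u_iu_j-w\sum_{i+j=m-1}u_iu_j\qquad(2\le i,j\le m-2),$$
whose determinant is $\pm1$. Completing the square writes the equation as $q_w(v)=g_c(w)$. In the form $Q_c-wQ$ the variable $u_{m-1}$ occurs only in the term $2u_{m-1}(u_1-wu_0)$. Therefore $\det(Q_c-wQ)=\pm g_c(w)$.

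For $c=0$ the critical point is $u_k=w^k$ and the critical value is $-w^m$. Thus
$$g_c(w)=w^m-2\sum_{k=2}^mc_kw^{m-k}+O(|c|^2).$$
This is homogeneous of weight $m$ when $w$ has weight $1$ and $c_k$ has weight $k$. So $g_c=f_c$, and $c\mapsto f_c$ is triangular and invertible.
\end{proof}

The family $X_c$ is thus a versal unfolding of the single $A_n$ singularity of $X_0$. The vanishing cycles form an $A_n$-chain in a nearby smooth fibre, which we identify with $X$. By the Picard--Lefschetz theorem, the monodromy of the family is the associated homomorphism $\tau$.

A neighborhood of the chain contains any compact part of the $A_n$ Milnor fibre, after rescaling. There $L(a)$ is represented by the matching sphere over $a$. Matching spheres over transverse arcs meet transversely in one point over each common endpoint, and cleanly in a copy of $S^{d-1}$ over each interior intersection (see \cite[Section 6]{KS}).

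\subsection{The monodromy}

A smooth intersection of two quadrics can be written as $\sum z_i^2=\sum\lambda_iz_i^2=0$. It is determined by the $m$ singular members of its pencil. The automorphisms that fix the pencil pointwise form the group $G\cong(\ZZ/2)^{m-1}$ of sign changes of the $z_i$. Since $m$ is odd, $G$ acts faithfully on $H^d(X)$ (see \cite{Re}). The discriminant gives an exact sequence
$$G\lto\Gamma\lto\Mod_m\lto1,$$
and $\Gamma$ acts on $G$ through its permutation of the marked points. Since $G$ acts faithfully on cohomology, we may regard it as a subgroup of $\Gamma$. By Lemma \ref{family}, the family $X_c$ defines a homomorphism $\iota:B_m\to\Gamma$ that lifts $B_m\to\Mod_m$ and has monodromy $\tau$.

\begin{proof}[Proof of Theorem \ref{quadrics}]
In even dimension a Dehn twist acts on cohomology as a reflection. So pure braids act trivially on $H^d(X)$. If $\beta\in K_m$, then $\beta$ is pure and $\iota(\beta)\in G$, whence $\iota(\beta)=1$. Thus $K_m\subset\ker\tau$. Lemma \ref{nilp} and Theorem \ref{main} give the reverse inclusion. This proves (ii).

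Every element of $\Gamma$ has the form $g\,\iota(\beta)$ with $g\in G$. Suppose its monodromy is trivial. Then $\beta$ acts on $H^d(X)$ as $g^{-1}$ does, so this action commutes with that of $G$. The permutation of $\beta$ therefore acts trivially on $G$, which means that $\beta$ is pure. Hence $g$ acts trivially on cohomology, and $g=1$. Now $\beta\in\ker\tau=K_m$, so $\iota(\beta)=1$. This proves (i).

By (ii), the Hamiltonian isotopy class of $L(a)$ depends only on the class of $a$ in $S^2$. Choose representatives of $a$ and $a'$ in $D$ that realize $I(a,a')$. Perturb their matching spheres, using a Morse function with two critical points on each copy of $S^{d-1}$. The result is a transverse pair with exactly $I(a,a')$ intersection points. Every transverse pair has at least $\dim HF^*(L(a),L(a'))$ points, and this is at least $I(a,a')$ by Theorem \ref{main}. This proves (iii).
\end{proof}

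\section{Existence of the Potential}

It remains to show that the higher products on the cycle of Lemma \ref{close} are those of some $\cB_W$. The method is that of \cite{Se4, Ef}. Two further points arise. The products are not known to be invariant under rotation of the cycle, and they might correspond to a Poisson bivector instead of a function.

\subsection{Hochschild cochains}

A Hochschild cochain of $\cZ$ with inputs in $\Lambda^{i_1}V,\dots,\Lambda^{i_k}V$ and output in $\Lambda^jV$ is said to have \emph{weight} $i_1+\dots+i_k-j$. The Hochschild differential preserves weights, and the Gerstenhaber bracket adds them. Let $\mathfrak g$ be the product of the spaces of cochains of weight $r$, over all $r\ge1$. It is a pronilpotent $\ZZ/2$-graded dg Lie algebra.

The higher products of a strictly unital minimal $A_\infty$-structure on $\cZ$ have positive weight. So they form a Maurer--Cartan element of $\mathfrak g$. Gauge equivalent elements define isomorphic $A_\infty$-categories. We use the standard fact that a weight-preserving $L_\infty$-morphism of such algebras, which is a quasi-isomorphism in each weight, induces a bijection on gauge classes of Maurer--Cartan elements (see \cite{Ko} and \cite[Section 2]{Se4}).

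Let $\mathfrak h\subset\mathfrak g$ consist of the cochains invariant under the rotation $j\mapsto j+1$. Equivalently, $\mathfrak h$ consists of the Hochschild cochains of $\Lambda$ of positive weight that preserve the $\ZZ/m$-degree.

\begin{lem}\label{rotation}
The inclusion $\mathfrak h\subset\mathfrak g$ is a quasi-isomorphism in each weight.
\end{lem}

\begin{proof}
Decompose the Hochschild complex of $\cZ$ into eigenspaces of the rotation, indexed by the $m$-th roots of unity $\zeta$. Each is the degree zero part of the Hochschild complex of $\Lambda$ with coefficients in $\Lambda$, where the action on one side is twisted by $\xi\mapsto\zeta\xi$, $\eta\mapsto\zeta^{-1}\eta$. By the Koszul resolution, this twisted complex has the same cohomology as $\CC[x,y]\otimes\Lambda$ with differential given by multiplication by
$$(1-\zeta)\,x\,\xi+(1-\zeta^{-1})\,y\,\eta.$$
For $\zeta\ne1$ this is the Koszul complex of a regular sequence. Its cohomology is spanned by $1\otimes\xi\eta$, which has weight $-2$.
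\end{proof}

Kontsevich's formality theorem \cite{Ko}, in the form used in \cite[Section 3]{Se4}, gives an $L_\infty$-quasi-isomorphism $\Psi$ from the Hochschild complex of $\Lambda$ to the formal polyvector fields in $x,y$. Its linear term is the Hochschild--Kostant--Rosenberg map. It is $GL(V)$-equivariant, so it preserves weights and $\ZZ/m$-degrees. It also respects the $\ZZ$-gradings in which $V$ has degree one.

Together with Lemma \ref{rotation}, this identifies gauge classes in $\mathfrak g$ with gauge classes of Maurer--Cartan elements
$$U+\phi\,\partial_x\wedge\partial_y$$
of positive weight, where $U,\phi\in R$ have degree zero. The Maurer--Cartan equation reads $\phi\,dU=0$. Hence
\begin{equation}\label{either}
U=0\quad\text{or}\quad\phi=0.
\end{equation}

\subsection{The minimal models}\label{minimal}

Write $W=\sum_{r\ge2}W^{(r)}$, where $W^{(r)}$ is homogeneous of polynomial degree $r$. The residue field is represented by the Koszul factorization on the module of differential forms. Its differential is contraction with the Euler vector field plus exterior multiplication by $\sum_r dW^{(r)}/r$. Fix a $GL(V)$-equivariant contraction of its endomorphism complex onto $\Lambda$ for $W=0$. The perturbation lemma then produces the structure $\cB_W$ of Lemma \ref{model}.

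This structure depends equivariantly on $W$, and for $W=0$ it is the exterior algebra. So it defines a Maurer--Cartan element of $\mathfrak h$. The part of weight $r$ is the sum of a linear function of $W^{(r)}$ and a polynomial in the $W^{(i)}$ with $i<r$. The linear term satisfies
$$\mu^r(v,\dots,v)=\pm W^{(r)}(v)\cdot1\qquad(v\in V)$$
(see \cite[Section 4]{Dy} and \cite{Ef}).

\begin{lem}\label{onto}
For every nonzero $U\in\mm^2$ of degree zero, there is a $W\in\mm^2$ of degree zero such that $\Psi$ takes $\cB_W$ to $U$.
\end{lem}

\begin{proof}
Let $\Theta(W)$ be the function part of the image of $\cB_W$. The nonlinear terms of $\Psi$ in weight $r$ involve only lower weights. So the part of $\Theta(W)$ of polynomial degree $r$ is $\pm W^{(r)}$ plus a polynomial in the $W^{(i)}$ with $i<r$. We can therefore solve $\Theta(W)=U$ recursively. The bivector part of the image vanishes by (\ref{either}).
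\end{proof}

\begin{prop}\label{potential}
In the situation of Lemma \ref{close}, the full $A_\infty$-subcategory on $C_0,\dots,C_n$ is quasi-isomorphic to $\cB_W$ for some $W\in\mm^3$ of degree zero, with $C_j$ corresponding to $k_j$.
\end{prop}

\begin{proof}
Choose a strictly unital minimal model of the subcategory, and let $U+\phi\,\partial_x\wedge\partial_y$ represent its gauge class. We claim that $U\ne0$.

Suppose $U=0$. Then the representative is a Maurer--Cartan element in the $\ZZ$-graded sense. The subcategory is therefore quasi-isomorphic to a $\ZZ$-graded minimal $A_\infty$-structure on $\cZ$, with $\Lambda^iV$ in degree $i$. We may take this structure to be strictly unital. The product $\mu^k$ has degree $2-k$, so its value on inputs of positive degree has degree at least two. Hence there is an $A_\infty$-module whose value is $\CC$ on $C_0$ and zero on $C_1,\dots,C_n$, and on which all morphisms of positive degree act trivially. This module extends to an exact functor on twisted complexes. But $C_0$ is an iterated cone of $C_1,\dots,C_n$, so the functor must vanish on $C_0$. This contradiction proves the claim.

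By (\ref{either}), $\phi=0$. Since $U$ has degree zero and no constant term, it lies in $\mm^2$. Lemma \ref{onto} now shows that the subcategory is quasi-isomorphic to $\cB_W$ for some $W\in\mm^2$. Finally, $\Hom^*(C_j,C_j)$ is not semisimple, so by Lemma \ref{model} the monomial $xy$ does not occur in $W$. Hence $W\in\mm^3$.
\end{proof}

\end{document}
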